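\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\tt{\mathfrak{t}}
\def\om{\omega}
\def\ep{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}

\title[Existence and non-existence of extremal metrics on ruled surfaces]{Existence and non-existence of extremal K\"ahler metrics on blown-up ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

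\begin{document}

\begin{abstract}
We determine which blown-up ruled surfaces carry an extremal K\"ahler metric in some K\"ahler class, assuming that the end components of the singular fibers are reduced and, over $\C\P^1$, that there are at least three such fibers. The criterion involves only circle actions and self-intersection numbers of sections. For the iterated blow-ups of parabolic ruled surfaces we obtain a complete answer, in every genus and for all weights. We also construct a rational surface without holomorphic vector fields on which no K\"ahler class contains an extremal metric.
\end{abstract}

\maketitle

\section{Introduction}

Which compact complex surfaces carry an extremal K\"ahler metric? Following Calabi \cite{c1}, a K\"ahler metric $\om$ on a compact complex surface is \emph{extremal} if it is a critical point of
$$
\om\longmapsto\int s(\om)^2\,\om^2
$$
in its K\"ahler class, where $s(\om)$ is the scalar curvature. Equivalently, the gradient of $s(\om)$ is holomorphic. Constant scalar curvature K\"ahler (cscK) metrics are extremal. For a fixed polarization, existence is now known to be equivalent to a strengthened form of K-stability, see \cite{bj,tr}. This condition involves infinitely many degenerations, and it does not tell us whether a given surface has a class that satisfies it.

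The question is really about ruled surfaces. A K\"ahler surface which is neither ruled nor $\C\P^2$ is a blow-up of a surface with nef canonical bundle, and it carries a cscK metric \cite{ap,jss,sd1}. For a geometrically ruled surface $\P(E)$ the answer is also known. There is a cscK metric exactly when $E$ is polystable \cite{bb,at}, and an extremal metric exactly when $E$ is stable or decomposable \cite{c1,hw,tf,acgt}.

For blown-up ruled surfaces the known results are mostly constructions. There are the scalar-flat metrics of \cite{lsi,klp} and the extremal metrics on toric surfaces of \cite{wz}. Every deformation class of K\"ahler surfaces contains an extremal surface \cite{shu}, and every projective surface has a cscK blow-up \cite{sd2}. Rollin and Singer \cite{rs,rs2} attached an iterated blow-up to a parabolic ruled surface, and found cscK metrics on it when the parabolic structure is stable, or polystable with some exceptions. Tipler \cite{ti} found extremal metrics for many unstable structures, and asked whether an unstable structure gives an extremal blow-up in general. In the other direction, Levine \cite{le} excluded all K\"ahler classes on certain surfaces by means of their automorphism groups. The instability results of \cite{rt,st,ro} for blow-ups concern particular classes.

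We give necessary and sufficient conditions. A \emph{ruled surface} will be a smooth projective surface $X$ with a morphism $\pi:X\to\Sigma$ onto a curve of genus $g$, with general fiber $\C\P^1$. A \emph{model} of $X$ is a geometrically ruled surface $M\to\Sigma$ obtained from $X$ by contracting curves in the fibers. There are finitely many models.

\begin{dfn}
For a section $S$ of $\pi$, let $e(S)$ be the largest self-intersection number of the image of $S$ in a model of $X$. We call $S$ \emph{blocking} if $e(S)\leq0$.
\end{dfn}

\begin{dfn}
A singular fiber is a tree of rational curves. We call $X$ \emph{tame} if every end of every such tree has multiplicity one in the fiber.
\end{dfn}

Surfaces with reduced fibers are tame. So are all blow-ups of geometrically ruled surfaces at distinct points, in any position, and all the iterated blow-ups of \cite{rs,ti}. An action of $\C^*$ on $X$ is called \emph{fiberwise} if it is non-trivial and preserves each fiber.

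\begin{theointro}\label{main}
Let $X\to\Sigma$ be a ruled surface with at least one singular fiber, and with at least three if $g=0$.
\begin{enumerate}
\item If $X$ has no blocking section, it carries a cscK metric. If $X$ is tame, the converse holds.
\item $X$ carries an extremal metric of non-constant scalar curvature if and only if it has a fiberwise $\C^*$-action.
\end{enumerate}
In particular, if $X$ is tame, it carries no extremal metric exactly when it has a blocking section and no fiberwise $\C^*$-action.
\end{theointro}

A \emph{parabolic structure} $\mathcal P$ on a geometrically ruled surface $M$ consists of marked points $B_j$ in distinct fibers, with weights $\alpha_j\in(0,1)\cap\Q$. The surface $Bl(M,\mathcal P)$ of \cite{rs} is obtained by blowing up the $B_j$, and then a sequence of nodes of the fibers prescribed by the weights. For these surfaces no restriction is needed.

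\begin{theointro}\label{parab}
Let $\mathcal P$ be a non-empty parabolic structure on a geometrically ruled surface $M$ of any genus. For a section $S$ of $M$, let $k(S)$ be the number of marked points outside $S$.
\begin{enumerate}
\item $Bl(M,\mathcal P)$ carries a cscK metric if and only if $S^2+k(S)>0$ for every section $S$.
\item $Bl(M,\mathcal P)$ carries an extremal metric of non-constant scalar curvature if and only if the marked points lie on the union of two disjoint sections.
\end{enumerate}
\end{theointro}

\begin{rmk}
Neither condition depends on the weights. The parabolic slope
$$
S^2+\sum_{B_j\notin S}\alpha_j-\sum_{B_j\in S}\alpha_j
$$
is smaller than $S^2+k(S)$. So every semistable structure gives a cscK surface, including those excluded in \cite{rs2}. An unstable structure can give a cscK surface, an extremal surface with no cscK metric, or a surface with no extremal metric at all, and the theorem says which. Unlike \cite{rs,ti}, we do not prescribe the K\"ahler class.
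\end{rmk}

For rational surfaces the criterion can be read on the automorphism group. Let $\mathbb D$ be the blow-up of $\C\P^2$ at three non-collinear points.

\begin{theointro}\label{rational}
Every iterated blow-up of $\mathbb D$ carries a cscK metric. If $X$ is a rational surface with a tame ruling having at least two singular fibers, the following are equivalent:
\begin{enumerate}
\item $X$ carries a cscK metric;
\item $\Aut^0(X)$ is reductive;
\item $X$ is an iterated blow-up of $\mathbb D$.
\end{enumerate}
If there are at least three singular fibers, then $X$ carries an extremal metric unless $\Aut^0(X)$ is a non-trivial unipotent group, in which case it carries none.
\end{theointro}

Together with the results recalled above, this classifies the cscK surfaces among all blow-ups of minimal surfaces at distinct points.

\begin{corintro}\label{distinct}
Let $X$ be the blow-up of a minimal K\"ahler surface $M$ at a non-empty finite set $Z$.
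\begin{enumerate}
\item If $M$ has non-negative Kodaira dimension, $X$ carries a cscK metric.
\item If $M$ is ruled over a curve of positive genus, $X$ carries a cscK metric if and only if, for every section $S$ of $M$, the set $Z\setminus S$ meets more than $-S^2$ fibers.
\item If $M$ is rational, $X$ carries a cscK metric if and only if $\Aut^0(X)$ is reductive.
\end{enumerate}
\end{corintro}

\subsection{Example}
Theorem \ref{rational} suggests that vector fields might be the only obstruction on a rational surface. This is false.

\begin{theointro}\label{example}
For every $b\geq10$ there is a rational surface with $b_2=b$ which has no non-zero holomorphic vector field and no extremal K\"ahler metric in any K\"ahler class.
\end{theointro}

For $b=10$ the surface is an explicit eight-fold blow-up of the Hirzebruch surface $\F_1$. To our knowledge these are the first simply connected K\"ahler surfaces with both properties.

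\subsection{Strategy}
For existence, a walk through the models of $X$ leads either to a stable bundle, or to a section of square zero with one blown-up point on it and one off it. In the second case $X$ degenerates to a smooth surface with a torus action, on which the Futaki invariant can be made to vanish transversally. We then use the gluing theorem of \cite{aps} and the deformation theorem of \cite{ls}. The idea of cancelling the Futaki invariant by moving the K\"ahler class comes from \cite{ls,rs2}.

For non-existence, one has to treat every K\"ahler class, with no smallness assumption on the fibers or on the exceptional curves. We degenerate $X$ by the order of vanishing along a blocking section. The Donaldson--Futaki invariant is an integral over a family of partial contractions of the singular fibers. Its sign comes from an inequality, on each contraction, between the self-intersection of the section and its different. For surfaces with a $\C^*$-action, formulas of this kind go back to \cite{lsi}.

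\subsection{Second example}
Tameness cannot be removed from Theorem \ref{main}. In Section \ref{second} we describe a cscK surface with a blocking section.

Our classification therefore does not cover all surfaces. It leaves open the non-tame surfaces with a blocking section that escape the general obstruction of Theorem \ref{obstruction}. It also leaves open some of the rational surfaces whose rulings all have at most two singular fibers.

\subsection{Plan of the paper}
Section \ref{tools} contains the analytic input. The metrics are constructed in Section \ref{existence}, and the obstruction is proved in Section \ref{nonexistence}. In Section \ref{applications} we deduce Theorems \ref{main}, \ref{parab}, \ref{rational} and Corollary \ref{distinct}. The two examples are in Section \ref{examples}.

\section{Blow-ups, deformations and extremal metrics}\label{tools}

\subsection{The Futaki invariant}
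Let $Y$ be a compact K\"ahler surface. Let $\Aut_r(Y)$ be the connected linear algebraic group generated by the holomorphic vector fields that have a zero. Fix a maximal compact torus $T\subset\Aut_r(Y)$, with Lie algebra $\tt$ and complexification $T_\C$. The Futaki invariant of a K\"ahler class $\alpha$ is an element $\Fut(\alpha)\in\tt^*$. We use the following classical facts.

An extremal metric can be moved by an automorphism so that it is $T$-invariant and $J\nabla s\in\tt$. It is cscK if and only if the Futaki invariant of its class vanishes \cite{c2}. In particular every extremal metric is cscK when $T$ is trivial. If $Y$ is cscK, then $\Aut_r(Y)$ is reductive, by the theorem of Matsushima and Lichnerowicz. The classes containing an extremal metric form an open set \cite{ls}.

By the localization formula, $\Fut$ is a rational function on $H^{1,1}(Y,\R)$, regular where $\alpha^2\neq0$. Let $\sigma$ be the blow-up of a fixed point $p$ of a torus, with exceptional curve $E$. On the Lie algebra of this torus,
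\begin{equation}\label{expansion}
\Fut(\sigma^*\alpha-\ep E)=\Fut(\alpha)+c\,\ep\,\mu_\alpha(p)+O(\ep^2).
\end{equation}
Here $c\neq0$ is a universal constant and $\mu_\alpha$ is the moment map of mean value zero, see \cite{st,sz2}.

\subsection{Gluing and deformation}

\begin{theo}[\cite{ap,aps,sz,bjt}]\label{gluing}
Let $\om$ be an extremal metric on $Y$ in the class $\alpha$. Let $\sigma$ be the blow-up of distinct points $p_1,\dots,p_k$, with exceptional curves $E_i$.
\begin{enumerate}
\item Suppose that $T$ fixes the $p_i$. Then $\sigma^*\alpha'-\ep\sum a_iE_i$ contains an extremal metric for all $\alpha'$ near $\alpha$, all $(a_i)$ in a given compact subset of $(0,\infty)^k$, and all $\ep\in(0,\ep_0)$, for some $\ep_0>0$.
\item Let $\mu$ be the normalized moment map of the group of hamiltonian isometries of $\om$, with values in its Lie algebra. Suppose that the vector fields $J\nabla s$ and $\sum\mu(p_i)$ vanish at every $p_j$. Then $\sigma^*\alpha-\ep\sum E_i$ contains an extremal metric for small $\ep>0$.
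\end{enumerate}
\end{theo}

Part (2) is \cite[Theorem 1]{sz} with equal weights. For $\alpha'=\alpha$ and fixed weights, part (1) is the theorem of Arezzo, Pacard and Singer \cite{aps}. Their estimates are uniform in the smooth family of extremal metrics near $\om$ provided by \cite{ls}. The uniform statement is also a case of \cite{bjt}, which applies to any sequence of invariant K\"ahler forms $\om_j\to\sigma^*\om$ with $\om_j\geq(1-o(1))\sigma^*\om$.

\begin{dfn}
We call $Y$ \emph{flexible} if $\Aut^0(Y)=T_\C$ and there is a cscK class at which the differential of $\Fut:H^{1,1}(Y,\R)\to\tt^*$ is onto.
\end{dfn}

This is the non-degeneracy condition of LeBrun and Simanca.

\begin{theo}[\cite{ls}]\label{deform}
Every sufficiently small deformation of a flexible surface carries a cscK metric.
\end{theo}

\subsection{Flexible surfaces}

\begin{prop}\label{flexible}
A $T$-equivariant iterated blow-up of a flexible surface is flexible.
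\end{prop}

\begin{proof}
It suffices to blow up one fixed point. The connected automorphism group is still $T_\C$. Let $\alpha$ be as in the definition. By \eqref{expansion} and the implicit function theorem, there are classes $\alpha_\ep\to\alpha$ with $\Fut(\sigma^*\alpha_\ep-\ep E)=0$. For small $\ep$ the differential of $\Fut$ is onto at this class. By Theorem \ref{gluing}(1) the class is extremal, hence cscK.
\end{proof}

\begin{lemma}\label{seeds}
The following surfaces are flexible:
\begin{enumerate}
\item the surface $\mathbb D$;
\item the blow-up of $\P(\mathcal O\oplus L)\to\Sigma$ at one point of the zero section and one point of the infinity section, when $g\geq1$ and $\deg L=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $\Aut^0(\mathbb D)=(\C^*)^2$. Let $H$ be the class of a line. For small $\ep$ the class $H-\ep(E_1+E_2+E_3)$ is extremal by Theorem \ref{gluing}(1). Its Futaki invariant is fixed by the cyclic permutation of the coordinates, so it is zero. The three vectors $\mu_H(p_i)$ are the vertices of a triangle and span $\tt^*$. By \eqref{expansion} the differential of $\Fut$ is onto at $\ep=0$, hence also for small $\ep$.

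(2) The surface $\P(\mathcal O\oplus L)$ has a locally product cscK metric. Its group $\Aut_r$ is $\C^*$, or $PGL_2(\C)$ if $L$ is trivial. A holomorphic vector field on the blow-up projects to a field on $\Sigma$ with a zero, so it is vertical. It vanishes at both points, so the connected automorphism group of the blow-up is $\C^*$.

The moment map takes opposite non-zero values $\pm h$ at the two points. Therefore
$$
\Fut\bigl(\sigma^*\alpha-\ep(E_1+aE_2)\bigr)=c\,h\,\ep(1-a)+O(\ep^2).
$$
For small $\ep$ this has a simple zero at some $a$ near $1$. The corresponding class is cscK by Theorem \ref{gluing}(1).
\end{proof}

We will degenerate iterated blow-ups by means of the following standard construction. Let $\mathcal Z_1\to\mathcal Z_0$ be a smooth projective family of surfaces. Define $\mathcal Z_{j+1}$ as the blow-up of the diagonal in $\mathcal Z_j\times_{\mathcal Z_{j-1}}\mathcal Z_j$. Then $\mathcal Z_k$ is proper over $\mathcal Z_0$, and $\mathcal Z_{k+1}\to\mathcal Z_k$ is a smooth projective family. Its fibers are all the $k$-fold iterated blow-ups of the original fibers. A group acting on the original family acts on every $\mathcal Z_j$, and the fiber over a fixed point of $\mathcal Z_k$ is an equivariant iterated blow-up.

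\begin{cor}\label{dP6}
Every iterated blow-up $X$ of $\mathbb D$ carries a cscK metric.
\end{cor}

\begin{proof}
Take $\mathcal Z_1=\mathbb D$ over a point, and let $z\in\mathcal Z_k$ represent $X$. The closure of the orbit $T_\C\cdot z$ contains a fixed point $z_0$. The surface over $z_0$ is flexible by Lemma \ref{seeds} and Proposition \ref{flexible}. It has arbitrarily small deformations isomorphic to $X$, so Theorem \ref{deform} applies.
\end{proof}

\section{Extremal metrics on ruled surfaces}\label{existence}

In this section $X\to\Sigma$ is a ruled surface with at least one singular fiber. It need not be tame.

\subsection{The models}
A \emph{center} of a model $M$ is a point of $M$ over which $X\to M$ is not an isomorphism. A component of a fiber is \emph{reduced} if it has multiplicity one.

\begin{lemma}\label{models}
The models of $X$ correspond to the choices of one reduced component in each singular fiber. The elementary transformation of a model at a center $q$ is again a model. It changes the self-intersection of a section $S$ by $-1$ if $q\in S$, and by $+1$ otherwise. Any two models are joined by a chain of such transformations.
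\end{lemma}

\begin{proof}
The component that survives in a model is reduced. Conversely, let $C$ be a reduced component of a singular fiber $F$. Since $K_X\cdot F=-2$, the fiber contains a $(-1)$-curve other than $C$. Contracting it and repeating leaves only $C$.

If $q$ is a center of $M$, then $X$ dominates the blow-up of $M$ at $q$, and hence the elementary transform. The change in $S^2$ is immediate.

Finally, let $C$ be a reduced component contracted in $M$. Starting from $M$, blow up the image of $C$ repeatedly until $C$ appears. The multiplicities of the successive exceptional curves do not decrease, so they all equal one. Thus each point blown up lies on a single component of the fiber. These exceptional curves all appear on $X$, and consecutive ones define models that differ by an elementary transformation.
\end{proof}

\subsection{Constant scalar curvature}

\begin{prop}\label{csck}
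Suppose that $X$ has no blocking section, and that it has at least two singular fibers if $g=0$. Then $X$ carries a cscK metric. If $g=0$, it is an iterated blow-up of $\mathbb D$.
\end{prop}

\begin{proof}
In a given model all sections have self-intersections of the same parity, and an elementary transformation changes this parity. Choose a model $\P(E)$ in which it is odd.

Suppose first that all sections of $\P(E)$ have positive self-intersection. Then $E$ is stable and $g\geq1$. By \cite{ns}, $\P(E)$ has a locally product cscK metric. Since $E$ is simple, $\Aut_r(\P(E))$ is trivial, and the same holds for all its blow-ups. Repeated use of Theorem \ref{gluing}(1) gives a cscK metric on $X$.

Otherwise some section $S$ has $S^2\leq-1$ in this model. As $S$ is not blocking, it has $S^2\geq1$ in another model. A chain joining the two contains three consecutive models in which $S^2$ equals $-1$, $0$ and $1$. Let $M$ be the middle one. Then
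\begin{equation}\label{middle}
S^2=0\ \text{ in } M,\qquad M\text{ has a center }p\in S\text{ and a center }p'\notin S.
\end{equation}

If $g=0$, then $M=\C\P^1\times\C\P^1$. The centers do not all lie in one fiber of $\pi$, by hypothesis. They do not all lie in one fiber of the other ruling, by \eqref{middle}. So two of them lie in different fibers of both rulings. Blowing these up gives $\mathbb D$, and Corollary \ref{dP6} applies.

Let $g\geq1$. The complement $M\setminus S$ is an affine bundle over $\Sigma$, modelled on a line bundle $L$ of degree zero. Multiply its class in $H^1(\Sigma,L)$ by $\tau\in\C$. This gives a $\C^*$-equivariant family $(M_\tau)$ with $M_1=M$ and $M_0=\P(\mathcal O\oplus L)$. In local affine coordinates, the isomorphism $M_1\to M_\tau$ is $z\mapsto\tau z$, and $S$ is given by $z=\infty$.

As $\tau\to0$, the point $p$ therefore stays on the infinity section, while $p'$ tends to the zero section. Blow up the closures of these two orbits. We obtain a smooth equivariant family $\mathcal Z_1\to\mathcal Z_0=\C$, whose central fiber is the flexible surface of Lemma \ref{seeds}(2).

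The surface $X$ is represented by a point $z\in\mathcal Z_k$ over $\tau=1$, for some $k\geq0$. By properness, $\tau\cdot z$ has a limit as $\tau\to0$, and this limit is a fixed point. The surface it represents is flexible by Proposition \ref{flexible}. Theorem \ref{deform} now shows that $X$ carries a cscK metric.
\end{proof}

\subsection{Non-constant scalar curvature}
In positive genus the next statement is essentially in \cite{ti}.

\begin{prop}\label{circle}
If $X$ has a fiberwise $\C^*$-action, it carries an extremal metric of non-constant scalar curvature.
\end{prop}

\begin{proof}
The action descends to every model. So each model has the form $\P(\mathcal O\oplus L)$, and its centers lie on the two fixed sections. Every $\P(\mathcal O\oplus L)$ carries extremal metrics \cite{c1,hw,tf,acgt}. We first show that $X$ carries one.

If $g\geq1$, then $\C^*$ is a maximal torus of $\Aut_r$ on the model and on all the intermediate blow-ups. We apply Theorem \ref{gluing}(1) repeatedly.

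Let $g=0$, and suppose there are at most two singular fibers. A two-dimensional torus of the model contains $\C^*$ and preserves these fibers. At each stage, the $\C^*$-fixed points in these fibers are their nodes and their points on the two fixed sections. The larger torus fixes all of these, and again Theorem \ref{gluing}(1) applies.

Let $g=0$, and suppose there are at least three singular fibers. Let $S$ be one of the fixed sections, and choose a model $M$ in which $S^2$ is maximal. By Lemma \ref{models} all centers of $M$ lie on $S$. Give $M$ a Calabi metric, or a product of round metrics if $S^2=0$. The group $SU(2)$ acts by isometries, commutes with $\C^*$, and rotates the sphere $S$.

After a M\"obius transformation, three centers $p_1,p_2,p_3$ form an equilateral triangle on the equator of $S$. On $S$, the $\mathfrak{su}(2)$-component of the moment map is a multiple of the inclusion $S^2\subset\R^3$. The remaining component is a multiple of the generator of the fiberwise circle, and so is $J\nabla s$. Hence $\sum\mu(p_i)$ and $J\nabla s$ vanish along $S$. By Theorem \ref{gluing}(2), the blow-up of $p_1,p_2,p_3$ is extremal. On this surface and its blow-ups all holomorphic vector fields are vertical, so $\C^*$ is a maximal torus. Theorem \ref{gluing}(1) gives an extremal metric on $X$.

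It remains to make the scalar curvature non-constant. A center of a model lies on a fixed section, where the moment map of the circle is extremal and thus non-zero. By \eqref{expansion}, the Futaki invariant of the circle on $X$ is not identically zero. Being a rational function, it cannot vanish on the whole open set of extremal classes.
\end{proof}

\section{An obstruction in every K\"ahler class}\label{nonexistence}

Again $X\to\Sigma$ has at least one singular fiber. We fix a section $S$ of $X$, and we write $K=K_X$, $\chi=2-2g$, and $F$ for the class of a fiber. From now on $S^2$ is computed on $X$.

\subsection{The singular fibers}\label{fibers}
Let $F_x=\sum m_CC$ be the singular fiber over $x\in\Sigma$. The section meets exactly one component $C_S$, which is reduced. Let $M_S$ be the model that keeps these components. The map $X\to M_S$ is an isomorphism near $S$. We denote by $\kappa_C$ the coefficient of $C$ in $K_{X/M_S}$.

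Let $R$ be a proper subset of the components of $F_x$. Its intersection form is negative definite. So there is a unique $\Q$-divisor $Z_R$ supported on $R$ such that
$$
(S+Z_R)\cdot C=0\qquad\text{for all }C\in R,
$$
and $Z_R$ is effective. Put
$$
a(R)=S\cdot Z_R,\qquad\gamma(R)=(K+S)\cdot Z_R.
$$
Contracting $R$ gives a normal surface with rational singularities \cite{ar}, and it increases the self-intersection of the section by $a(R)$. For a component $C$, let $b(C)=a(R_C)$, where $R_C$ consists of all the components other than $C$. By Lemma \ref{models},
\begin{equation}\label{eS}
e(S)=S^2+\sum_x\max\{b(C):\ C\subset F_x\text{ reduced}\}.
\end{equation}

\begin{lemma}\label{recursion}
Put $\vartheta(C)=(\kappa_C+1)/m_C-1$. Then $b(C_S)=\vartheta(C_S)=0$. Along the sequence of blow-ups from $M_S$ to $X$, the values of $b$ and $\vartheta$ on existing components do not change. On a new component $E$ they are as follows.
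\begin{enumerate}
\item If the point blown up lies on a single component $C$, then
$$
m_E=m_C,\qquad b(E)=b(C)+\frac1{m_C^2},\qquad\vartheta(E)=\vartheta(C)+\frac1{m_C}.
$$
\item If it is the node $C\cap C'$, then $m_E=m_C+m_{C'}$, and $b(E)$, $\vartheta(E)$ are the averages of the values at $C$ and $C'$, with weights $m_C$ and $m_{C'}$.
\end{enumerate}
If $X$ is tame, case (1) occurs only with $m_C=1$. In that case $b=\vartheta$, and the maximum of $b$ is attained at a reduced component.
\end{lemma}

\begin{proof}
Write $Z_{R_C}=\sum f(D)m_DD$, with $f(C)=0$. Since $F_x\cdot D=0$, the equations defining $Z_{R_C}$ read
$$
\sum_{D'\text{ adjacent to }D}m_Dm_{D'}\bigl(f(D)-f(D')\bigr)=S\cdot D\qquad(D\neq C).
$$
They are solved by the function which drops by $1/(m_Dm_{D'})$ across each edge of the path from $C_S$ to $C$, and is constant across all other edges. So $b(C)=f(C_S)$ is the length of this path, when the edge $DD'$ has length $1/(m_Dm_{D'})$. This gives the formulas for $b$. Those for $\vartheta$ follow from $\kappa_E=\kappa_C+1$ in case (1) and $\kappa_E=\kappa_C+\kappa_{C'}+1$ in case (2).

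A blow-up of type (1) with $m_C\geq2$ creates a non-reduced end of the tree. Later blow-ups either keep this end or replace it by an end of the same multiplicity. So this does not happen if $X$ is tame, and the last assertions follow by induction.
\end{proof}

We can now state the obstruction.

\begin{theo}\label{obstruction}
For each singular fiber $F_x$, let $d_x$ be an integer such that
\begin{equation}\label{admissible}
b(C)\leq d_x\quad\text{and}\quad\kappa_C\leq(d_x+1)\,m_C\qquad\text{for every component }C\subset F_x.
\end{equation}
Put $n=-S^2-\sum_xd_x$. Suppose that $g\geq1$ and $n\geq0$, or that $g=0$ and $n\geq1$. Then no K\"ahler class on $X$ contains a cscK metric.
\end{theo}

Note that $d_x\geq1$, because the first exceptional curve over $M_S$ has $b=1$. The proof rests on the following local inequalities. For a proper subset $R$ of the components of $F_x$, put
$$
u(R)=d_x-a(R).
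$$

\begin{lemma}\label{local}
Assume \eqref{admissible}.
\begin{enumerate}
\item We have $u(R)\geq0$. If $R\subset R'$, then $u(R)\geq u(R')$, with equality only if $Z_R=Z_{R'}$.
\item We have $0\leq\gamma(R)\leq1+u(R)$.
\item If $u(R)>0$, then $\gamma(R)\geq1-u(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $(S+Z_R)^2=S^2+a(R)$. The divisor $Z_{R'}-Z_R$ is supported on $R'$, so it is orthogonal to $S+Z_{R'}$. Hence
$$
a(R)=a(R')+(Z_{R'}-Z_R)^2.
$$
This gives the monotonicity and the case of equality. Taking $R'=R_C$ with $C\notin R$, we get $a(R)\leq b(C)\leq d_x$.

(2) The numbers $\nu_C=m_C(S+Z_R)\cdot C$ are non-negative, and their sum is $(S+Z_R)\cdot F=1$. The divisor $K+2S-K_{X/M_S}$ is numerically a multiple of $F$, and $\kappa_{C_S}=0$. Therefore
$$
a(R)+\gamma(R)=(K+2S)\cdot Z_R=\sum_C\nu_C\frac{\kappa_C}{m_C}\leq d_x+1,
$$
which is the upper bound.

Let $Y$ be the surface obtained by contracting $R$. Let $S_Y$ be the image of $S$, and $y$ its point over $x$. The pull-back of $K_Y+S_Y$ is $K+S+\Delta$, with $\Delta$ supported on $R$. From $(K+S+\Delta)\cdot Z_R=0$ and $(S+Z_R)\cdot\Delta=0$ we get $\gamma(R)=S\cdot\Delta$. So $\gamma(R)$ is the coefficient at $y$ of the different of $S_Y$.

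We use the description of the different on a normal surface \cite[Theorem 3.36]{ko}. Its coefficient is non-negative. If the coefficient is less than $1$, then $(Y,S_Y)$ is purely log terminal at $y$, the point $y$ is a cyclic quotient singularity of some order $r\geq1$, and the coefficient is $1-1/r$. The first of these facts completes (2).

(3) We may assume $\gamma(R)<1$, so that $\gamma(R)=1-1/r$. The divisor $rS_Y$ is Cartier at $y$, so $ra(R)$ is an integer. Thus $u(R)$ is a positive multiple of $1/r$, and $u(R)\geq1/r=1-\gamma(R)$.
\end{proof}

\subsection{The degeneration defined by the section}
Assume the hypotheses of Theorem \ref{obstruction}. Let $\alpha$ be a K\"ahler class, normalized by $\alpha\cdot F=1$. For $t\in[0,1]$, let $N_t$ be the smallest effective $\R$-divisor supported on the singular fibers such that
$$
P_t=\alpha-tS-N_t
$$
has non-negative degree on all their components.

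This is the relative Zariski decomposition, and we recall its properties. Divisors with the required property exist because $(\alpha-tS)\cdot F\geq0$. The coefficientwise minimum of two of them is another one, so $N_t$ is well defined. By minimality, the support of $N_t$ contains no whole fiber, and $P_t$ has degree zero on each of its components. As the solution of a rational linear program, $N_t$ is a continuous, convex, piecewise linear function of $(\alpha,t)$. It vanishes for small $t$, so its support increases with $t$.

Let $R_x(t)$ be the part of this support in $F_x$. We write $u_x(t)$ and $\gamma_x(t)$ for $u(R_x(t))$ and $\gamma(R_x(t))$, and we put $\Gamma=\sum_x\gamma_x$. Except at finitely many $t$, differentiating $P_t\cdot C=0$ on the support gives
$$
\frac{d}{dt}N_t=\sum_xZ_{R_x(t)}.
$$
Hence the function $A(t)=P_t\cdot S$ satisfies
\begin{equation}\label{slope}
A'(t)=n+\sum_xu_x(t).
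\end{equation}
By Lemma \ref{local}(1), $A$ is concave and non-decreasing. Since $A(0)=\alpha\cdot S>0$, it is positive.

The class $P_1$ has degree zero on every component of every fiber, so $P_1=A(1)F$. For $t<1$ we have
$$
P_t=(1-t)\alpha+tA(1)F+(tN_1-N_t),
$$
and the last term is effective and vertical, by convexity. So $P_t$ is positive on every horizontal curve, and it is nef. Thus $P_t+N_t$ is the Zariski decomposition of $\alpha-tS$. For $t>1$ the class $\alpha-tS$ is not pseudoeffective.

By adjunction $K\cdot S=-\chi-S^2$, and so
$$
\frac{d}{dt}P_t^2=-2A,\qquad\frac{d}{dt}(K\cdot P_t)=-A'+\chi-\Gamma.
$$
Since $P_1^2=0$ and $K\cdot P_1=-2A(1)$, we obtain
\begin{equation}\label{volumes}
P_t^2=2\int_t^1A,\qquad-K\cdot P_t=A(t)+A(1)+\int_t^1(\chi-\Gamma).
\end{equation}
Define
\begin{equation}\label{beta}
\bar s=-\frac{2K\cdot\alpha}{\alpha^2},\qquad
\beta(\alpha)=\alpha^2+\int_0^1\bigl(2K\cdot P_t+\bar s\,P_t^2\bigr)\,dt.
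\end{equation}
This is a continuous function of $\alpha$.

\begin{lemma}\label{semistable}
If $\alpha$ contains a cscK metric, then $\beta(\alpha)\geq0$.
\end{lemma}

\begin{proof}
Suppose first that $\alpha=c_1(L)$ for an ample $\Q$-divisor $L$, without assuming that it is cscK. We claim that the ring
$$
\bigoplus_{k,j\geq0}H^0(X,kL-jS),\qquad kL\text{ integral},
$$
is finitely generated.

For rational $t<1$, the divisor $P_t$ is nef and big, and the curves of degree zero form proper subsets of fibers. Contracting them gives rational singularities \cite{ar}, and $P_t$ descends to an ample $\Q$-divisor. The divisor $P_1$ is the pull-back of a $\Q$-divisor of positive degree on $\Sigma$. So $P_t$ is semiample for every rational $t\in[0,1]$. The cone $0\leq j\leq k$ is a finite union of rational cones on which $kP_{j/k}$ is linear in $(k,j)$. On each of them, a Veronese subring of our ring is the bigraded section ring of two semiample divisors. This proves the claim.

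The filtration by order of vanishing along $S$ therefore defines a test configuration. By Dervan and Legendre \cite{dl}, its Donaldson--Futaki invariant is
$$
\vol(L)+\bar s\int_0^\infty\vol(L-tS)\,dt+\int_0^\infty\frac{d}{d\ep}\Big|_{\ep=0}\vol(L-tS+\ep K)\,dt,
$$
up to a positive factor depending only on the volume. On a surface the volume is the square of the positive part, and its derivative in the direction $K$ is $2K\cdot P_t$. So this expression equals $\beta(\alpha)$.

Donaldson's lower bound for the Calabi functional \cite{do} now gives, for every K\"ahler metric $\om\in\alpha$,
$$
\beta(\alpha)\geq-C\,\|s(\om)-\text{mean of }s(\om)\|_{L^2}.
$$
The constant $C$ is proportional to the norm of the test configuration. It is locally bounded in $\alpha$, because the normalized weights $j/k$ lie in $[0,1]$.

Now let $\om$ be a cscK metric in an arbitrary normalized class. Since $h^{2,0}(X)=0$, it is a smooth limit of K\"ahler metrics in normalized rational classes. We apply the inequality to these and pass to the limit.
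\end{proof}

\subsection{The sign of the invariant}

\begin{proof}[Proof of Theorem \ref{obstruction}]
By Lemma \ref{semistable}, it suffices to show that $\beta(\alpha)<0$ for every normalized K\"ahler class. All integrals are over $[0,1]$ unless limits are shown. At $t=0$, \eqref{volumes} gives
\begin{equation}\label{mean}
\bar s\int A=A(0)+A(1)+\int(\chi-\Gamma).
\end{equation}
Substituting \eqref{volumes} in \eqref{beta}, we find
$$
\beta=-2A(1)-2\int t(\chi-\Gamma)+2\bar s\int tA.
$$
Add to this the right side of \eqref{mean} minus its left side, and use $\int(2t-1)A=\int t(1-t)A'$. The result is
\begin{equation}\label{formula}
\beta=-\int\bigl(1-\bar s\,t(1-t)\bigr)A'+\int(2t-1)\Gamma.
\end{equation}

We first bound the last term. Fix a singular fiber. As $u_x$ is non-increasing, there is $t_0\in(0,1]$ such that $u_x>0$ for $t<t_0$ and $u_x=0$ for $t>t_0$. For $t<t_0$, Lemma \ref{local} gives $|\gamma_x-1|\leq u_x$. For $t>t_0$, it shows that $\gamma_x$ is a constant at most $1$. Moreover $\int_{t_0}^1(2t-1)=t_0(1-t_0)\geq0$. Hence
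$$
\int(2t-1)\gamma_x=\int(2t-1)(\gamma_x-1)\leq\int|2t-1|\,u_x.
$$
Summing over $x$ and using \eqref{slope},
\begin{equation}\label{gammabound}
\int(2t-1)\Gamma\leq\int|2t-1|\,A'-\frac n2.
\end{equation}

Next, $A(0)+A(1)\leq2\int A$ by concavity, and $\Gamma\geq0$. So \eqref{mean} gives
\begin{equation}\label{sbound}
\bar s\leq2+\frac{\chi}{\int A}.
\end{equation}
Put
$$
q(t)=1-2t(1-t)-|2t-1|=2\min(t,1-t)^2,\qquad\text{so that}\quad\int q=\frac16.
$$
Since $A'\geq0$, the relations \eqref{formula}, \eqref{gammabound} and \eqref{sbound} yield
\begin{equation}\label{final}
\beta\leq-\int qA'-\frac n2+\chi\,\frac{\int t(1-t)A'}{\int A}.
\end{equation}

If $g\geq1$, the last two terms are non-positive. The first is negative, because $A'\geq\sum d_x\geq1$ near $t=0$. So $\beta<0$.

If $g=0$, then $\chi=2$ and $A'\geq n\geq1$. The function $A'$ is non-increasing, so Chebyshev's integral inequality for the measure $(1-t)\,dt$ gives
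$$
\int t(1-t)A'\leq\frac13\int(1-t)A'=\frac13\Bigl(\int A-A(0)\Bigr)<\frac13\int A.
$$
Then \eqref{final} gives $\beta<-\frac n6-\frac n2+\frac23\leq0$.
\end{proof}

\subsection{Tame surfaces}
In genus zero, a blocking section on a tame surface produces a vector field. This also covers the case $n=0$ left out above.

\begin{lemma}\label{field}
If $g=0$, $X$ is tame and $S$ is blocking, then $\Aut^0(X)$ is not reductive.
\end{lemma}

\begin{proof}
Let $d_x$ be the maximum of $b$ on $F_x$. By Lemma \ref{recursion} and \eqref{eS}, we have $\sum d_x\leq-S^2$. The bundle $T_{M_S/\Sigma}(-2S)$ is the pull-back of a line bundle of degree $-S^2$ on $\C\P^1$. So it has a non-zero section $\xi$ which vanishes to order at least $d_x$ over each $x$. This is a vertical vector field with a double zero on the general fiber, and it generates an additive group.

We show that $\xi$ lifts through each blow-up from $M_S$ to $X$, by checking that it vanishes at the point blown up. At a node of a fiber this is automatic. Any other such point lies on a single reduced component $C$. By Lemma \ref{recursion}, $\kappa_C=b(C)$, and the new curve has $b=b(C)+1\leq d_x$. Near this point the ruling is smooth, and $\xi$ is a section of the relative anticanonical bundle. Its order along $C$ is at least $d_x-\kappa_C\geq1$. So $\xi$ lifts to $X$.

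The group $\Aut^0(X)$ preserves each component of a singular fiber. It therefore fixes a node and the two tangent lines there. A connected reductive group of automorphisms acts faithfully on the tangent space at a fixed point. So if $\Aut^0(X)$ were reductive, it would be a torus, and it could not contain an additive group.
\end{proof}

\begin{cor}\label{blocking}
A tame ruled surface with a singular fiber and a blocking section carries no cscK metric.
\end{cor}

\begin{proof}
For $g=0$ this follows from Lemma \ref{field}. For $g\geq1$, let $d_x$ be the maximum of $b$ on $F_x$. By Lemma \ref{recursion} it is an integer, and
$$
\frac{\kappa_C}{m_C}<\vartheta(C)+1=b(C)+1\leq d_x+1.
$$
So \eqref{admissible} holds. By \eqref{eS}, $n=-e(S)\geq0$, and Theorem \ref{obstruction} applies.
\end{proof}

\section{Applications to parabolic structures and rational surfaces}\label{applications}

\begin{proof}[Proof of Theorem \ref{main}]
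Part (1) is Proposition \ref{csck} together with Corollary \ref{blocking}. In part (2), one direction is Proposition \ref{circle}. Conversely, an extremal metric of non-constant scalar curvature gives a non-trivial torus in $\Aut_r(X)$. This torus preserves the ruling and fixes its critical values in $\Sigma$. By the hypothesis on the number of singular fibers, it acts trivially on $\Sigma$. So $X$ has a fiberwise $\C^*$-action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parab}]
Each singular fiber of $X=Bl(M,\mathcal P)$ is a chain, and its reduced components are its two ends. So $X$ is tame, and its models are the elementary transforms of $M$ at subsets of the marked points. Thus $e(S)=S^2+k(S)$, with $S^2$ computed on $M$.

Fiberwise actions on $X$ correspond to fiberwise actions on $M$ that fix the marked points. Such an action exists exactly when the marked points lie on two disjoint sections. The result now follows from Theorem \ref{main}, except when $g=0$ and there are at most two marked points.

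In that case $M=\F_m$, and the marked points always lie on two disjoint sections. This is clear for $m=0$. For $m\geq1$, take the negative section, and a section disjoint from it through the remaining marked points. So (2) follows from Proposition \ref{circle}. With two marked points, (1) follows from Proposition \ref{csck} and Corollary \ref{blocking}. With one marked point there is always a blocking section: the negative section if $m\geq1$, and the horizontal section through the point if $m=0$. So both conditions in (1) fail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
The first assertion, and so $(3)\Rightarrow(1)$, is Corollary \ref{dP6}. The implication $(1)\Rightarrow(2)$ is the theorem of Matsushima and Lichnerowicz. If (2) holds, there is no blocking section by Lemma \ref{field}, and Proposition \ref{csck} gives (3).

Suppose that there are at least three singular fibers, so that $\Aut^0(X)$ acts trivially on the base. If this group contains a non-trivial torus, Proposition \ref{circle} gives an extremal metric. Otherwise it is unipotent, and every extremal metric is cscK. By the equivalence just proved, such a metric exists exactly when the group is trivial.
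\end{proof}

\begin{proof}[Proof of Corollary \ref{distinct}]
Part (1) is known \cite{ap,jss,sd1}. In (2) the fibers of $X$ are reduced, and $e(S)$ is $S^2$ plus the number of fibers that meet $Z\setminus S$. So Theorem \ref{main} applies.

In (3), either $X=\F_1$, for which both conditions fail, or $X$ is the blow-up of some $\F_m$ at distinct points. If these points lie in at least two fibers, we use Theorem \ref{rational}. Suppose they lie in a single fiber. For $m\geq1$ the negative section is blocking. For $m=0$ that fiber is a blocking section of the other ruling. By Lemma \ref{field}, both conditions fail.
\end{proof}

\section{Examples}\label{examples}

\subsection{First example}
We prove Theorem \ref{example}. Cover a neighborhood of the negative section of $\F_1$ by two charts
$$
(t,y)\qquad\text{and}\qquad(t',y')=(1/t,\,ty).
$$
The ruling is given by $t$, and the negative section by $y=0$. Blow up four infinitely near points along the curve $t=y^2$ at the origin of the first chart. Do the same along $t'=y'^2$ in the second chart. The resulting surface $X$ has $b_2=10$, and the proper transform $S$ of the negative section has $S^2=-3$.

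A holomorphic vector field on $X$ descends to a field on $\F_1$ that preserves the fibers over $0$ and $\infty$. It therefore has the form
\begin{align*}
\xi&=\lambda t\,\partial_t+\bigl(\eta y+(c_0+c_1t)y^2\bigr)\partial_y\\
&=-\lambda t'\partial_{t'}+\bigl((\lambda+\eta)y'+(c_1+c_0t')y'^2\bigr)\partial_{y'}.
\end{align*}
It also preserves the ideals $(t-y^2,y^4)$ and $(t'-y'^2,y'^4)$, which are the direct images of the ideals of the sums of total transforms of the exceptional curves. Modulo the first ideal,
$$
\xi(t-y^2)\equiv(\lambda-2\eta)y^2-2c_0y^3.
$$
So $\lambda=2\eta$ and $c_0=0$. The second ideal gives $-\lambda=2(\lambda+\eta)$ and $c_1=0$. Hence $\xi=0$.

Each singular fiber consists of the proper transform $F'$ of the original fiber and of the successive exceptional curves $E_1,\dots,E_4$. The section $S$ meets $E_1$. Starting from $M_S$, the curve $F'$ appears first. Then $E_2$ comes from the node $E_1\cap F'$, $E_3$ from a point lying only on $E_2$, and $E_4$ from a point lying only on $E_3$. Lemma \ref{recursion} gives:
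$$
\begin{array}{c|ccccc}
 & E_1 & F' & E_2 & E_3 & E_4\\ \hline
m_C & 1 & 1 & 2 & 2 & 2\\
\kappa_C & 0 & 1 & 2 & 3 & 4\\
b(C) & 0 & 1 & 1/2 & 3/4 & 1
\end{array}
$$
Thus \eqref{admissible} holds with $d_x=1$ for both fibers, and $n=3-2=1$. By Theorem \ref{obstruction}, $X$ has no cscK metric. Having no holomorphic vector field, it has no extremal metric.

Now blow up a point of $S$ in a smooth fiber. This lowers $S^2$ by one and adds a singular fiber with $d_x=1$. It does not change $n$, and it creates no vector field. Repeating it gives all values $b_2\geq10$, which proves Theorem \ref{example}.

\subsection{Second example}\label{second}
Take three non-collinear points $p,q,r$ in $\C\P^2$. Blow up $p$, with exceptional curve $E$. Blow up three infinitely near points at $q$ along a smooth conic tangent to the line $pq$, and call the successive exceptional curves $B_1,B_2,B_3$. Blow up four infinitely near points at $r$ along a smooth conic tangent to the line $qr$, and call the curves $C_1,\dots,C_4$. The surface $X$ so obtained is an iterated blow-up of $\mathbb D$, so it carries a cscK metric.

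Let $\ell$ and $\ell'$ be the proper transforms of the lines $pq$ and $qr$. The curves
$$
C_2,\ \ell',\ B_1,\ B_2,\ \ell,\ E
$$
form a chain in this order, and $C_1$ and $C_3$ are attached to $C_2$. All eight have self-intersection $-2$, except for $E^2=-1$. Contracting $E,\ell,B_2,B_1,\ell',C_2,C_1$ in turn makes $C_3$ a smooth rational curve of square zero. Hence
$$
C_1+C_3+2(C_2+\ell'+B_1+B_2+\ell+E)
$$
is a fiber of a ruling of $X$ over $\C\P^1$. It is the only singular fiber, because $b_2(X)=9$. Its end $E$ has multiplicity two, so this ruling is not tame.

The curve $C_4$ is a section. There are two models, and the self-intersections of $C_4$ in them are $-1$ and $0$. So $C_4$ is blocking. Finally, blow up two points of $C_4$ in smooth fibers. The new surface has three singular fibers and a blocking section, and it still carries a cscK metric by Corollary \ref{dP6}. This shows that tameness is needed in Theorem \ref{main}.

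\end{document}
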